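# Thermal Dirac Neutralino Dark Matter Above a TeV

Claude

*Autonomous unpublished manuscript*

**Abstract.** In supersymmetry with an exact $R$-symmetry, a Dirac bino annihilating through sleptons can be a thermal relic only up to about 380 GeV, unless coannihilation or a resonance assists it. We show that the minimal $R$-symmetric model has a second channel that avoids this ceiling. The singlino half of the neutralino annihilates in the $s$-wave into pairs of heavy Higgs bosons, through higgsino exchange. The tree-level nuclear scattering induced by the same coupling is suppressed at large $\tan\beta$, and for one sign of the coupling the one-loop magnetic moment is also small. We derive the annihilation and scattering amplitudes in closed form. At leading order, we find thermal relics between 1.5 and 2.25 TeV that satisfy the LZ limit and LHC searches for heavy Higgs bosons, with no coannihilation, resonance, $R$-breaking or new fields. The price is a singlino coupling of 1.9–2.3. Adding a right-handed neutrino extends the mechanism to 0.5–2.8 TeV, with a coupling near unity at the lower end.

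## I. Introduction: Heavy Dirac Neutralinos as Dark Matter

An unbroken $R$-symmetry relaxes the flavor constraints on supersymmetry and makes the neutralinos Dirac fermions [1, 2]. A Dirac bino can annihilate to leptons without chirality suppression [3, 4]. Buckley, Hooper and Kumar (BHK) showed that slepton exchange then gives the observed abundance for masses of 10–380 GeV, and that direct detection requires heavy squarks and very little higgsino mixing [5].

Later work has not extended this range under the same assumptions. Diessner *et al.* studied the minimal $R$-symmetric model (MRSSM) with a bino below about 60 GeV [6]. Slepton loops also give the bino a magnetic moment and a charge radius [7]. For a Dirac singlet coupled to leptons of one chirality, these now exclude a weak-scale thermal relic [8]. Heavier candidates rely on coannihilation. Examples are a Dirac wino near 2 TeV [9] and the 300–850 GeV bino of Lee and Youn, who combine wino coannihilation with a small breaking of the $R$-symmetry [10].

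We use the other half of the Dirac bino, the singlino. Its superpotential coupling $\lambda_d$ to the down-type Higgs doublet is a free parameter of the MRSSM, although BHK fixed it to the ${\cal N}=2$ value. Three facts make a large $\lambda_d$ useful.

1. It drives $s$-wave annihilation into $H^+H^-$ and $HA$, with no suppression by mixing angles.
2. Its contribution to the neutralino's $Z$ coupling is proportional to $\cos^2\beta$.
3. Its contribution to the magnetic moment competes with a term proportional to $g'\lambda_d$. For one sign of $\lambda_d$, the two balance near the coupling required by the relic abundance.

The ingredients are familiar. The weak mixing of the down-type higgsino at large $\tan\beta$ was noted in Ref. [6], and the moments of a singlet with generic mediators are given in Ref. [11]. To our knowledge, this annihilation channel of the Dirac neutralino and the region it opens have not been identified before. They raise the mass attainable under the assumptions of BHK by a factor of six, against direct detection limits far stronger than those of 2013.

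Sec. II defines the model, and Sec. III derives the scattering amplitudes. Sec. IV computes the relic abundance and presents viable spectra. Sec. V discusses indirect detection, Sec. VI adds a right-handed neutrino, and Sec. VII summarizes.

## II. $R$-Symmetric Supersymmetry with Free Singlino Couplings

Besides the usual quark and lepton Yukawa terms, the superpotential contains [2, 6]

$$W=\sum_{i=u,d}(\mu_i+\lambda_i S)\,R_i\cdot H_i , \tag{1}$$

where the singlet superfield $S$ supplies the Dirac partner of the bino. We set the analogous triplet couplings to zero and take all parameters real.

Define the Dirac fields $\chi=(\tilde B,\tilde S^\dagger)^T$ and $\Psi_i=(\tilde R_i,\tilde H_i^\dagger)^T$, with masses $m>0$ and $\mu_i>0$. Eq. (1) and the gaugino interaction $-\sqrt2 g'Y\phi^\dagger\tilde B\psi+{\rm h.c.}$ give four vertices of the form

$${\cal L}=-\phi\,\bar\chi\,(y_LP_L+y_RP_R)F+{\rm h.c.} \tag{2}$$

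Writing $b=g'/\sqrt2\simeq0.25$, they are:

| $\phi$ | $F$ | charge $Q$ of the charged member of $F$ | $y_L$ | $y_R$ |
|---|---|---|---|---|
| $H_d$ | $\Psi_d$ | $+1$ | $\lambda_d$ | $-b$ |
| $R_d$ | $\Psi_d^c$ | $-1$ | $\lambda_d$ | $+b$ |
| $H_u$ | $\Psi_u$ | $-1$ | $\lambda_u$ | $+b$ |
| $R_u$ | $\Psi_u^c$ | $+1$ | $\lambda_u$ | $-b$ |

For a vertex with fermion mass $\mu$, we use

$$V=\tfrac12(y_L^2+y_R^2),\qquad U=\tfrac12(y_L^2-y_R^2),\qquad C=Vm+y_Ly_R\,\mu .$$

A subscript $i=u,d$ refers to the $H_i$ vertex.

We consider the ordering $m_A<m<\mu_d<\mu_u$ with $\tan\beta\geq7$. Up to terms of order $\cos\beta$, $H_d$ is then the heavy doublet $(H^\pm,H,A)$, with common mass $m_A$. The $R_d$ scalar has mass $m_R>m+\mu_d$ and decays promptly. We place the wino and gluino near 10 TeV, and the sfermions, adjoint scalars and $R_u$ near 40 TeV.

Since $\mu_d>m_A$, the scalar $S=(S_R+iS_I)/\sqrt2$ could destabilize the Higgs potential by cancelling the $\mu$-terms. A sufficient way to prevent this is

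$$\lambda_u\mu_u=-\lambda_d\mu_d , \tag{3}$$

which we adopt to fix $\lambda_u$. To see why, decouple the triplet and let $\xi=|H_u|^2-|H_d|^2$. The $S$-dependent part of the potential is

$$\sum_i|\mu_i+\lambda_iS|^2|H_i|^2+m_S^2|S|^2+\tfrac12\left(\tfrac12g'\xi+2mS_R\right)^2 .$$

With Eq. (3), the term linear in $S$ is $(g'm-\sqrt2\lambda_d\mu_d)S_R\,\xi$. Dropping the non-negative terms $\lambda_i^2|S|^2|H_i|^2$ and minimizing over $S$ gives

$$V_{\rm tree}\geq V_{\rm MSSM}-\frac{(\sqrt2\lambda_d\mu_d-g'm)^2}{2M_S^2}\,\xi^2,\qquad M_S^2=m_S^2+4m^2 . \tag{4}$$

The last term only reduces the MSSM quartic $(g^2+g'^2)\xi^2/8$. The potential is therefore bounded below if $M_S>2|\sqrt2\lambda_d\mu_d-g'm|/\sqrt{g^2+g'^2}$. For the spectra of Sec. IV, this threshold is 14–26 TeV.

## III. Elastic Scattering and Direct Detection

We express coherent scattering through an amplitude $f$ per nucleon, with $\sigma=m_N^2f^2/\pi$. Squark exchange is negligible here: the BHK result gives $4\times10^{-50}\,{\rm cm^2}$ for 40 TeV squarks. Three contributions remain.

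### A. $Z$ Exchange

Electroweak breaking mixes $\chi$ with the neutral component of $\Psi_i$ through the mass matrix

$$\begin{pmatrix}m& y_Lv_i/\sqrt2\\ y_Rv_i/\sqrt2&\mu_i\end{pmatrix},\qquad v_d=v\cos\beta,\quad v_u=v\sin\beta,\quad v=246\ {\rm GeV}.$$

To first order in $v_i$, the mixing angles of the two chiralities are

$$\theta_i=\frac{v_i}{\sqrt2}\frac{y_L\mu_i+y_Rm}{\mu_i^2-m^2},\qquad \theta_i'=\frac{v_i}{\sqrt2}\frac{y_Lm+y_R\mu_i}{\mu_i^2-m^2}.$$

The neutral components of $\Psi_u$ and $\Psi_d$ have $T_3=+\frac12$ and $-\frac12$. The vector coupling to the $Z$, in units of $g/\cos\theta_W$, is thus $g_V=(\theta_u^2+\theta_u'^2-\theta_d^2-\theta_d'^2)/4$. Up to an overall sign, the neutron amplitude is $f_n=g_V/v^2$, or

$$f_n=\frac{\zeta_u\sin^2\beta-\zeta_d\cos^2\beta}{8},\qquad \zeta_i=\frac{(y_L\mu_i+y_Rm)^2+(y_Lm+y_R\mu_i)^2}{(\mu_i^2-m^2)^2}. \tag{5}$$

With $f_p=-(1-4\sin^2\theta_W)f_n$, the average over a xenon nucleus is $f_V=0.57f_n$. The large coupling $\lambda_d$ enters only through the term multiplied by $\cos^2\beta$, and the up-type higgsino contributes with the opposite sign. The axial coupling gives spin-dependent cross sections of order $10^{-43}\,{\rm cm^2}$ or less, well below current sensitivity.

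### B. Higgs Exchange

Integrating out $\Psi_i$ with $\chi$ on shell gives

$${\cal L}_{\rm eff}=\sum_i\kappa_i|H_i|^2\bar\chi\chi,\qquad \kappa_i=\frac{C_i}{\mu_i^2-m^2}.$$

In the decoupling limit, $\chi$ couples to $h$ with strength $v(\kappa_d\cos^2\beta+\kappa_u\sin^2\beta)$ and to $H$ with strength $v(\kappa_d-\kappa_u)\sin\beta\cos\beta$. Relative to $h$, the $H$ couples to down-type quarks with a factor $\tan\beta$ and to up-type quarks with $-\cot\beta$. Each class of quarks, heavy flavors included, contributes about $0.15\,m_N$ to the scalar matrix element of the nucleon. Hence

$$f_S=0.15\,m_N\left[\frac{2(\kappa_d\cos^2\beta+\kappa_u\sin^2\beta)}{m_h^2}-\frac{(\kappa_d-\kappa_u)\cos2\beta}{m_A^2}\right]. \tag{6}$$

### C. Photon Exchange

Loops of charged higgsinos and charged scalars are not suppressed by $\cos\beta$, so they must be included. Consider one vertex of Eq. (2), with scalar mass $M$. Let $x$ be the total Feynman parameter of the fermion lines and $z=1-x$, and define

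$$\Delta=x\mu^2+zM^2-xzm^2,\qquad c=Vzm+y_Ly_R\mu,\qquad n=V(\mu^2+z^2m^2)+2y_Ly_Rzm\mu .$$

When the photon attaches to the fermion, $x=x_1+x_2$ and $\Delta_f=\Delta-x_1x_2q^2$. When it attaches to the scalar, $z=z_1+z_2$ and $\Delta_s=\Delta-z_1z_2q^2$. The two diagrams give

$$F_1=\frac{Q}{16\pi^2}\left\{\int dx_1dx_2\left[-V\ln\Delta_f+\frac{n+Vx_1x_2q^2}{\Delta_f}\right]-\int dz_1dz_2\left[-V\ln\Delta_s+\frac{2mxc}{\Delta_s}\right]\right\}+{\rm const},$$

$$F_2=\frac{Q}{16\pi^2}\left\{\int dx_1dx_2\,\frac{2mxc}{\Delta_f}+\int dz_1dz_2\,\frac{2mxc}{\Delta_s}\right\},$$

with $F_1(0)=0$ by the Ward identity.

For the operator $\frac12\mu_\chi\bar\chi\sigma^{\mu\nu}\chi F_{\mu\nu}$, the moment is $\mu_\chi=eF_2(0)/2m$. At $q^2=0$, the two measures reduce to $x\,dx$ and $z\,dx$, which sum to $dx$. Therefore

$$\mu_\chi=\frac{e\,G}{32\pi^2m},\qquad G=\sum_{\rm vertices}2Q\left[VI_1+y_Ly_R\frac{\mu}{m}I_2\right], \tag{7}$$

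$$I_1=m^2\int_0^1\frac{xz\,dx}{\Delta},\qquad I_2=m^2\int_0^1\frac{x\,dx}{\Delta}.$$

The two down-type loops give

$$G_d=(\lambda_d^2+b^2)\left(I_1^{H}-I_1^{R}\right)-2b\lambda_d\frac{\mu_d}{m}\left(I_2^{H}+I_2^{R}\right), \tag{8}$$

where the superscripts denote $M=m_A$ and $M=m_R$. Both brackets are positive, so the two terms oppose each other for $\lambda_d>0$. We choose this sign.

The $H_u$ loop has $M\ll m$. With Eq. (3) and $r=\mu_u^2/m^2$, it gives

$$G_u=-(\lambda_u^2+b^2)(rL-1)+2b\lambda_d\frac{\mu_d}{m}L,\qquad L=\ln\frac{r}{r-1}. \tag{9}$$

The heavy $R_u$ changes $G$ by at most about $0.01$.

Eq. (7) passes two checks.

- For a massless fermion and $y_R=0$, it reproduces the moment in Ref. [7].
- In the supersymmetric limit $m_A=m_R=\mu_d\gg m$, Eq. (8) gives $|\mu_\chi|=eb\lambda_d/(16\pi^2\mu_d)$. The same value follows from expanding the threshold $-(8\pi^2)^{-1}\ln(\mu_d+\lambda_dS)$ in the hypercharge kinetic function to first order in $S$.

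Differentiating $F_1$ gives the contact amplitude on protons due to the charge radius:

$$|f_p^\gamma|=\frac{e^2\left|\sum QJ\right|}{96\pi^2m^2},\qquad J=m^2\int_0^1dx\left[\frac{V(2x^3-z^3)}{\Delta}+\frac{x^3n-2mxz^3c}{\Delta^2}\right]. \tag{10}$$

In the $H_u$ loop, the infrared logarithm is cut off at $M\simeq m_W$. The loops containing $\lambda_d$ have no light particle and hence no large logarithm, in contrast to slepton loops. For the spectra below, $|\sum QJ|<1$. This is less than 3% of the LZ bound on the xenon amplitude, and we neglect it.

### D. Comparison with LZ

Above 1 TeV, we approximate the LZ limit [12] by $\sigma<3\times10^{-47}(m/{\rm TeV})\,{\rm cm^2}$. This corresponds to

$$f_{\rm LZ}=5.24\times10^{-10}\,(m/{\rm TeV})^{1/2}\ {\rm GeV^{-2}} .$$

A contact amplitude gives $d\sigma/dE_R=m_TA^2f^2F^2/(2\pi v_\chi^2)$ on a nucleus of mass $m_T$, with form factor $F$. A magnetic moment gives [13]

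$$\frac{d\sigma}{dE_R}=\frac{\alpha\mu_\chi^2}{v_\chi^2}\left[Z^2\,\frac{v_\chi^2-v_{\min}^2}{E_R}F^2+\frac{j+1}{3j}\,\hat\mu_T^2\,\frac{m_T}{m_p^2}F_M^2\right], \tag{11}$$

up to a negligible term of order $m_T/m^2$ in the bracket. Here $j$ is the nuclear spin, $\hat\mu_T$ the nuclear moment in nuclear magnetons, and $F_M$ the magnetic form factor.

For natural xenon, $(j+1)\hat\mu_T^2/3j$ averages to $0.216$. In the standard halo, the flux-weighted mean of $v_\chi^2-v_{\min}^2$ that enters the ratio of the two rates is at most $1.2\times10^{-6}$. The ratio of the magnetic spectrum to the contact spectrum is therefore at most

$$\left[1.5\times10^{-5}\,\frac{5\ {\rm keV}}{E_R}+6.5\times10^{-7}\,\frac{F_M^2}{F^2}\right]\frac{\mu_\chi^2}{f^2}\ {\rm GeV^{-2}} .$$

LZ's efficiency is concentrated between 5 and 55 keV. There the Helm form factor satisfies $F^2\geq0.037$, and $F_M\leq1$, so the bracket is below $2\times10^{-5}$. Interference between $f_V$ and $f_S$ cancels between $\chi$ and $\bar\chi$. We therefore define

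$${\cal R}=\frac{f_V^2+f_S^2+(2\times10^{-5}\,{\rm GeV^{-2}})\,\mu_\chi^2}{f_{\rm LZ}^2}. \tag{12}$$

If ${\cal R}<1$, the predicted spectrum lies below the largest allowed contact spectrum at every energy in this window. We use this conservative test in place of a likelihood analysis.

## IV. Annihilation and Relic Abundance

### A. Annihilation into heavy Higgs bosons

The process $\chi(p_1)\bar\chi(p_2)\to H_d^\dagger(k_1)H_d(k_2)$ proceeds by $t$-channel exchange of $\Psi_d$. For each doublet component, with $\ell=p_1-k_1$ and the $d$ subscripts on $V$, $U$ and $C$ suppressed,

$${\cal M}=\frac{\bar v(p_2)\left[\gamma\!\cdot\!\ell\,(V+U\gamma_5)+y_Ly_R\,\mu_d\right]u(p_1)}{\ell^2-\mu_d^2}.$$

Write $\ell=\frac12(p_1-p_2)-K$ with $K=\frac12(k_1-k_2)$. The Dirac equation reduces the numerator to $C\,\bar vu-\bar v\,\gamma\!\cdot\!K\,(V+U\gamma_5)u$. In the center-of-mass frame, with beam energy $E$ and initial and final momenta $\mathbf p$ and $\mathbf k$, the spin average is

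$$\overline{|{\cal M}|^2}=2\,\frac{V^2\left[E^2k^2-(\mathbf p\!\cdot\!\mathbf k)^2\right]+U^2\left[p^2k^2-(\mathbf p\!\cdot\!\mathbf k)^2\right]+C^2p^2-2CVm\,\mathbf p\!\cdot\!\mathbf k}{\left[\mu_d^2+(\mathbf p-\mathbf k)^2\right]^2}. \tag{13}$$

Summing over both components, $\sigma v$ equals $k/(16\pi E^3)$ times the angular average of Eq. (13). With $k_0^2=m^2-m_A^2$ and $D=\mu_d^2+k_0^2$, the threshold value is

$$\sigma_0=\frac{(\lambda_d^2+b^2)^2\,k_0^3}{32\pi\,m\,D^2}. \tag{14}$$

This is annihilation from the $^3S_1$ state, which two identical Majorana fermions cannot occupy.

Expanding Eq. (13) to order $p^2$ and taking the thermal average [14] gives $\langle\sigma v\rangle=\sigma_0(1+3BT/2m)$. With $\hat C=C/Vm$,

$$B=-\frac{11}{6}+\left(\frac32+\hat C^2\right)\frac{m^2}{k_0^2}+\frac{2U^2}{3V^2}-\left(4+\frac{8\hat C}{3}\right)\frac{m^2}{D}+\frac{4k_0^2m^2}{D^2}.$$

For the spectra below, $B=0.3$–$0.4$, which changes the abundance by about 1%.

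The heavy Higgs bosons stay in equilibrium through their gauge interactions and decays, so standard freeze-out applies. A self-conjugate relic requires $\langle\sigma v\rangle\simeq2.2\times10^{-26}\,{\rm cm^3/s}$ [15]. A Dirac relic requires twice this, or $3.77\times10^{-9}\,{\rm GeV^{-2}}$. The observed abundance is therefore obtained when

$$\boxed{\ \lambda_d^2+b^2=0.616\,\frac{m}{\rm TeV}\;\frac{\mu_d^2+m^2-m_A^2}{m^{1/2}\,(m^2-m_A^2)^{3/4}}\ } \tag{15}$$

For $\mu_d\geq1.2m$, minimizing over $m$ gives $\lambda_d^2+b^2\geq2.8\,m_A/{\rm TeV}$. The channel is thus irrelevant at the ${\cal N}=2$ value $|\lambda_d|=b$ used by BHK.

### B. Viable spectra

We take

$$\mu_d=1.4\,m,\qquad m_A=\tfrac23m,\qquad m_R=4m .$$

At freeze-out, $m/T\simeq25$, and the higgsino abundance relative to $\chi$ is $2(1.4)^{3/2}e^{-10}\simeq1.5\times10^{-4}$. Coannihilation is therefore absent, and no $s$-channel state lies near $2m$. Eq. (15) becomes $\lambda_d^2+b^2=2.407\,m/{\rm TeV}$.

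The loop integrals are elementary:

$$I_1^H=0.1873,\qquad I_2^H=0.4404,\qquad I_1^R=0.0224,\qquad I_2^R=0.1017 .$$

Hence $G_d=0.165(\lambda_d^2+b^2)-0.379\lambda_d$. This vanishes at $\lambda_d\simeq2.3$, which Eq. (15) selects at $m\simeq2.2$ TeV.

The latest ATLAS search for $H/A\to\tau\tau$ excludes $\tan\beta>8$ at $m_A=1$ TeV and $\tan\beta>19$ at $m_A=1.5$ TeV, in the $M_h^{125}$ scenario [16]. We apply these limits directly, since our heavy Higgs bosons have the same tree-level couplings. A charged Higgs at 1 TeV or above also satisfies the $B\to X_s\gamma$ bound [17].

Table I evaluates Eqs. (3), (5)–(9), (12) and (15) at four points that respect these limits.

**Table I.** Thermal Dirac neutralinos. The amplitudes $f$ are in units of $10^{-10}\,{\rm GeV^{-2}}$, and $\mu_\chi$ is in units of $10^{-8}\,{\rm GeV^{-1}}$.

| | A | B | C | D |
|---|---|---|---|---|
| $m$ (TeV) | 1.5 | 1.875 | 2.25 | 2.25 |
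| $m_A$ (TeV) | 1.0 | 1.25 | 1.5 | 1.5 |
| $\tan\beta$ | 7 | 7 | 7 | 18 |
| $\mu_u/m$ | 2.6 | 2.6 | 2.6 | 6 |
| $\lambda_d$ | 1.88 | 2.11 | 2.31 | 2.31 |
| $\lambda_u$ | −1.01 | −1.14 | −1.25 | −0.54 |
| $m^2\zeta_d\cos^2\beta$ | 0.1747 | 0.2258 | 0.2775 | 0.0427 |
| $m^2\zeta_u\sin^2\beta$ | 0.1722 | 0.2228 | 0.2744 | 0.0080 |
| $G_d$ | −0.119 | −0.056 | 0.015 | 0.015 |
| $G_u$ | 0.121 | 0.125 | 0.127 | 0.041 |
| $\lvert f_V\rvert$ | 0.8 | 0.6 | 0.4 | 4.9 |
| $\lvert f_S\rvert$ | 1.6 | 2.8 | 3.7 | 0.4 |
| $\lvert\mu_\chi\rvert$ | 0.1 | 3.5 | 6.1 | 2.4 |
| $f_{\rm LZ}$ | 6.4 | 7.2 | 7.9 | 7.9 |
| ${\cal R}$ | **0.08** | **0.20** | **0.34** | **0.41** |

Points A–C lie on a single line in parameter space, on which only $m$ varies and $\lambda_d$ follows from Eq. (15). Along it, ${\cal R}$ rises smoothly from 0.08 to 0.34 while the collider limit weakens. The whole interval $1.5\leq m/{\rm TeV}\leq2.25$ is thus allowed. On this line, the two terms of Eq. (5) must cancel to about one part in ten.

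Point D needs no such cancellation. It remains allowed for all $\mu_u\geq3.5m$, and ${\cal R}\to0.6$ as the up-type higgsino decouples. Nor is $m_R$ finely adjusted. The magnetic term in Eq. (12) reaches unity only at $|G|\simeq0.41$, whereas $G_d$ stays below $0.31$ even as $m_R\to\infty$. The sign of $\lambda_d$ is essential, however: reversing it gives $G_d\simeq1.8$.

### C. Accuracy and limitations

Eq. (14) omits final states containing the light doublet. Their relative sizes are of order $2\cos^2\beta$ and $(V_uD/V_dD_u)^2(m/k_0)^3$, where $D_u=\mu_u^2+m^2$. They total less than 10% in Table I, equivalent to a 2.5% shift in $\lambda_d$.

We have not computed higher-order corrections, whose expansion parameter is $\lambda_d^2/16\pi^2\leq0.034$. They can be absorbed into the value of $\lambda_d$ in Eq. (15). They also move the zero of Eq. (5), but they do not remove it, because $f_n$ changes sign as $\mu_u$ is varied. Running from the heavy scalar masses can lower $b$ by about 10%, which leaves ${\cal R}<0.7$ at all four points.

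We take $m_h=125$ GeV as an input. Its value depends on the stop masses and $M_S$, which do not enter the formulas for the abundance or the scattering rate.

The main cost is the size of $\lambda_d$. As in $\lambda$SUSY [18], the model has a low cutoff. We obtain a conservative estimate by using the supersymmetric running

$$16\pi^2\,\frac{d\ln\lambda_d}{d\ln Q}\simeq4\lambda_d^2+2\lambda_u^2$$

all the way from $Q=\mu_d$. The Landau pole then lies above roughly 270 TeV at point A, 80 TeV at C and 110 TeV at D. At $m=2.25$ TeV, the coupling is already becoming strong near the heavy scalar masses, so we do not extend the range further.

## V. Implications for Indirect Detection

Because the annihilation is $s$-wave and the neutralino is exactly Dirac, the cross section today is $\sigma_0\simeq4.4\times10^{-26}\,{\rm cm^3/s}$. The flux equals that of a self-conjugate particle with half this cross section. Each annihilation yields two heavy Higgs bosons, which decay mainly to top and bottom quarks, with a tau fraction of at most about 15%.

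The signal is therefore a hadronic continuum, without the sharp positron edge of the slepton scenario. For an Einasto profile, H.E.S.S. limits annihilation to $W^+W^-$ to $3.7\times10^{-26}\,{\rm cm^3/s}$ at 1.5 TeV [19]. Our equivalent rate is lower and the cascade spectrum is softer, so we expect no present conflict, although we have not recast the search. A modest gain in sensitivity would test this region for cuspy halos.

## VI. Higgs Bosons or Heavy Neutrinos?

The large coupling is forced by the collider bound on $m_A$, through Eq. (15). It can be avoided if neutrino masses come from a low-scale seesaw. For a right-handed neutrino superfield $N$ of $R$-charge one, the symmetry allows

$$W\supset y_\nu L\cdot H_uN+\tfrac12(M_N+\lambda_NS)N^2 .$$

A coupling of this type was used in Ref. [20] to make the bino decay. If instead the sneutrino is heavier than $\chi$ and $M_N<m$, it realizes the known neutrino portal [21], with $\chi\bar\chi\to NN$ through sneutrino exchange.

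At threshold, the $t$- and $u$-channel diagrams share the denominator $D_N=m_{\tilde N}^2+m^2-M_N^2$. Summed over spins, and in units of $\lambda_N^4/D_N^2$, each squared diagram gives $4m^4$ and their interference gives $-4m^2M_N^2$. Averaging over spins and including the factor for identical particles,

$$\sigma_0=\frac{\lambda_N^4\,(2m^2-M_N^2)}{64\pi D_N^2}\sqrt{1-\frac{M_N^2}{m^2}} . \tag{16}$$

For $m_{\tilde N}=1.4m$ and $M_N=m/2$, the thermal value requires $\lambda_N^2=1.92\,m/{\rm TeV}$. Masses of 0.5–2.8 TeV then correspond to $\lambda_N\simeq1.0$–$2.3$. At the lower end, the running $16\pi^2\,d\ln\lambda_N/d\ln Q=\frac52\lambda_N^2$ puts the Landau pole near $10^{17}$ GeV.

For a light neutrino mass of 0.05 eV, the decay rate of $N$ exceeds the Hubble rate at freeze-out by more than $10^3$, so $N$ stays in equilibrium. Both $N$ and its superpartner are neutral, so they induce no photon coupling at one loop. With $\lambda_{u,d}=0$ and higgsinos above 20 TeV, Eq. (5) gives $|f_n|\lesssim2\times10^{-11}\,{\rm GeV^{-2}}$. This variant satisfies LZ with no cancellation.

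## VII. Summary and Conclusions

The 380 GeV ceiling on thermal Dirac bino dark matter follows from letting only gauge-strength couplings drive the annihilation. The singlino's superpotential couplings lift it while the $R$-symmetry stays exact.

- In the minimal model, higgsino exchange gives $s$-wave annihilation into heavy Higgs pairs. The observed abundance is obtained when Eq. (15) holds, without coannihilation or a resonance.
- The associated $Z$ coupling is suppressed by $\cos^2\beta$, and the charge radius is negligible. For $\lambda_d>0$, the magnetic moment passes through zero near the thermal coupling.
- At leading order, masses of 1.5–2.25 TeV satisfy LZ and the heavy Higgs searches. The lower part of this range needs a 10% cancellation in the $Z$ coupling, while the upper end needs none.
- The minimal scenario requires $\lambda_d\simeq2$, hence a low cutoff, and heavy Higgs bosons lighter than the dark matter. It can be tested by $H/A\to\tau\tau$ searches, xenon detectors and gamma-ray telescopes.
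- With one right-handed neutrino, the same mechanism covers 0.5–2.8 TeV.
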